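# Bose-Einstein Correlations Determine the Space-Time Evolution of Pion Production in the τ-Model for Any Number of Jets

Claude

*Autonomous unpublished manuscript*

## Abstract

The τ-model of Bose-Einstein correlations is extended to an unknown, momentum-dependent distribution of emission times, a momentum-dependent correlation strength, and a finite anisotropic Gaussian width of the correlation between space-time and momentum. Under stated regularity conditions, we prove that the two-pion correlation function determines all three, and we give explicit inversion formulae. Neither a Lévy shape nor a jet axis is required. Together with the single-pion spectrum, this fixes the emission function of three-jet as well as two-jet events. For two-jet events the extended model allows both elongation and anticorrelation, and the anticorrelation follows from a sum rule.

## 1 Introduction

Correlations between identical bosons are the main source of information on where and when hadrons are produced (for reviews see [1]). The correlation function depends on fewer variables than the emission function, however, so a space-time picture can be extracted only within a model. It then matters which features of the picture are fixed by the measurement and which by the chosen parametrization. This question is particularly well posed in e⁺e⁻ annihilation, where production starts from a single point.

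## 2 Bose-Einstein Correlation Function

Let $\rho_2$ be the density of pairs of identical pions of mass $m$, and $\rho_0$ the same density without Bose-Einstein correlations (BEC). We write

$$R_2(p_1,p_2)=\frac{\rho_2(p_1,p_2)}{\rho_0(p_1,p_2)}=1+C_{12},\qquad Q^2=-(p_1-p_2)^2,\qquad \omega=\frac{Q^2}{2}. \tag{1}$$

In the τ-model of Csörgő and Zimányi [2], a pion of momentum $p$ is produced near the point $a\tau p$. Csörgő, Kittel, Metzger and Novák [3] expressed $R_2$ through the Fourier transform of the proper-time distribution $H(\tau)$. Choosing a one-sided Lévy form for $H$ and neglecting the spread about $a\tau p$, they showed how to reconstruct the emission function of two-jet events, for which $a=1/m_{\rm t}$, with $m_{\rm t}$ the transverse mass.

The L3 Collaboration carried out this reconstruction [4]. The model describes both the peak of $R_2$ and its dip below unity, with a correlation strength that depends on $m_{\rm t}$. Three limitations remain.

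First, the form of $H$ is an input. It has been tested by expanding about the Lévy form, and found adequate for two-jet events [5], but it has not been obtained by inversion. Imaging methods [6] avoid a parametrization, but yield the distribution of relative distances rather than the time evolution.

Second, $a$ is unknown for three-jet events. These have been fitted only with an effective radius [4,5], and their emission function has not been reconstructed.

Third, the model does not accommodate the observed elongation along the jet axis, which was described by an ad hoc modification [4,7]. It was suggested in [7] that the longitudinal and transverse position-momentum correlations be given different strengths. Gaussian widths of this kind had been used by Bialas et al. [8], in a Wigner-function treatment compared with data at a single proper time.

In this article we remove the three limitations together. We enlarge the model and show that all of its unknown functions can still be recovered from $R_2$.

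## 3 BEC in the generalized τ-model

Consider a class of events with fixed jet directions. We assume that a pion of momentum $p$ is produced at

$$x=sp+\xi,\qquad s\ge0 . \tag{2}$$

The variable $s$ replaces $a\tau$. It has a probability distribution $h_p$, which may change with $p$, and characteristic function

$$\chi_p(\omega)=\int_0^\infty h_p({\rm d}s)\,e^{i\omega s}. \tag{3}$$

The displacement $\xi$ is independent of $s$ and Gaussian, with zero mean and covariance $\Sigma_p^{\mu\nu}$. It is purely spatial in some prescribed frame, that is, $n(p)\cdot\xi=0$ for a given timelike vector $n(p)$. One may take $n=p/m$.

As in the core-halo picture [9], only a fraction $f(p)>0$ of the pions contributes to the resolvable correlation, and Eq. (2) refers to these. Their emission function is

$$S(x,p)=f(p)\,\rho_1(p)\int_0^\infty h_p({\rm d}s)\,\delta_{\Sigma_p}(x-sp), \tag{4}$$

where $\rho_1$ is the invariant single-pion spectrum and $\delta_{\Sigma_p}$ is the distribution of $\xi$. The model of [3] is the case $f=1$, $\Sigma_p=0$ and $\chi_p(\omega)=\widetilde H(a\omega)$, with $\widetilde H$ the Fourier transform of $H$.

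Following [2,3], we use the plane-wave Yano-Koonin formula [10],

$$C_{12}=f_1f_2\,\langle\cos q\cdot(x_1-x_2)\rangle,\qquad q=p_1-p_2,$$

with $x_1$ and $x_2$ independent.¹ On the mass shell $q\cdot p_1=-\omega$ and $q\cdot p_2=\omega$, so

$$q\cdot(x_1-x_2)=-\omega(s_1+s_2)+q\cdot\xi_1-q\cdot\xi_2 .$$

The average factorizes, and for any width one finds

$$C_{12}=f_1f_2\,W_{12}\,{\rm Re}\left[\chi_{p_1}(\omega)\chi_{p_2}(\omega)\right],\qquad W_{12}=\exp\left[-\tfrac12\,q_\mu q_\nu\left(\Sigma_{p_1}^{\mu\nu}+\Sigma_{p_2}^{\mu\nu}\right)\right]. \tag{5}$$

Instead of a functional form, we impose three regularity conditions.

**(a)** $f$ and $\Sigma_p$ are continuous in $p$. The function $\chi_p(\omega)$ and its gradient with respect to $p$ are jointly continuous in $p$ and $\omega\ge0$.

**(b)** For each $p$, as $\omega\to0^+$,

$$\chi_p(\omega)=\sum_k b_k\,(-i\omega)^{\gamma_k}+o(\omega), \tag{6}$$

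where the sum is finite, the $b_k$ are real and $\gamma_k\ge0$. All of these may depend on $p$.

**(c)** For each $p$, $\chi_p(\omega)$ is real-analytic for $\omega>0$.

Every distribution with a finite mean satisfies (b), and every distribution with an exponentially bounded tail also satisfies (c). The one-sided Lévy distribution of [3], with $0<\alpha<1$, has

$$\chi_p(\omega)=\exp\left[-\frac{(a\Delta\tau)^\alpha}{2\cos(\alpha\pi/2)}\,(-i\omega)^\alpha+i\omega a\tau_0\right]. \tag{7}$$

It satisfies all three conditions whenever its parameters are continuously differentiable functions of $p$. The conditions are preserved under convolution and under finite mixtures with smooth weights. They therefore cover emission from several string pieces, each with its own $a(p)$ and $H$.

¹ All results below are statements within this formula. For strong position-momentum correlations it is known to differ from the Wigner-function formalism [11]. Final-state interactions are neglected, as in [3].

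## 4 Inversion of the correlation function

We now show that Eq. (5) can be inverted.

**Theorem.** *Let $A$ be any open region of momentum space and let $Q_{\max}>0$. For sources satisfying (a)–(c), the values of $R_2$ for pairs in $A$ with $Q<Q_{\max}$ determine $f(p)$, $\Sigma_p$ and $h_p$ for every $p$ in $A$. If $R_2$ is known for all pairs of momenta, (c) may be replaced by real-analyticity of $\chi_p(\omega)$ in $p$.*

The strength follows at once from $f(p)^2=C(p,p)$. The remaining steps rest on the function

$$N(p,\omega)={\rm Re}\,\chi_p(\omega)^2 .$$

It cannot be read off from Eq. (5), because $p_1=p_2$ forces $\omega=0$. We obtain it from sets of momenta whose pairs share one value of $Q$. Only two-particle correlations are used.

### 4.1 Configurations of equal Q

Fix $Q$, and call two momenta *neighbours* if their invariant difference is $Q$. In the rest frame of $p_0$, its neighbours lie on a sphere of radius $k=Q\sqrt{1+Q^2/4m^2}$. Two points of this sphere are themselves neighbours when their angular separation $\beta$ satisfies $\sin(\beta/2)=Q/2k$. Thus $0<\beta<60^\circ$, and $\beta\to60^\circ$ as $Q\to0$.

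Two configurations with apex $p_0$ therefore exist for every $Q$:

- A *triangle* consists of $p_0$ and two points $p_1,p_2$ of the sphere separated by $\beta$.
- A *pyramid* consists of $p_0$ and a spherical rhombus $p_1p_2p_3p_4$ of side $\beta$. The angle between $p_1$ and $p_3$ can take any value in $(0,2\beta)$.

At the common value $\omega=Q^2/2$, define

$$c_{ij}={\rm Re}\,(\chi_{p_i}\chi_{p_j}),\qquad g_{ij}={\rm Im}\,(\chi_{p_i}^*\chi_{p_j}),$$

so that $c_{00}=N(p_0,\omega)$. The number $c_{ij}$ is the scalar product of the two-component vectors $({\rm Re}\,\chi,{\rm Im}\,\chi)$ in the metric ${\rm diag}(1,-1)$, and $g_{ij}$ is their determinant. Hence every $3\times3$ minor of the matrix $(c_{ij})$ vanishes, and its $2\times2$ minors are

$$c_{ik}c_{jl}-c_{il}c_{jk}=-g_{ij}\,g_{kl}. \tag{8}$$

For a triangle with $c_{12}\neq0$ this gives

$$\frac{c_{01}c_{02}}{c_{12}}=N(p_0,\omega)+\frac{g_{01}g_{02}}{c_{12}} . \tag{9}$$

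For a pyramid, expanding the minor with rows $0,1,3$ and columns $0,2,4$ gives

$$D\,N(p_0,\omega)=c_{01}c_{02}c_{34}+c_{03}c_{04}c_{12}-c_{02}c_{03}c_{14}-c_{01}c_{04}c_{23}, \tag{10}$$

where

$$D=c_{12}c_{34}-c_{14}c_{23}=-g_{13}\,g_{24}. \tag{11}$$

Every $c_{ij}$ displayed in Eqs. (9)–(11) belongs to a pair of neighbours.

Recovering the diagonal of a low-rank matrix from its minors is a classical device of factor analysis [12]. Here it applies because BEC at fixed $Q$ have rank at most two, and because the required configurations exist on the mass shell.

### 4.2 The width

Let $\mathbf e,\mathbf e'$ be orthogonal unit vectors in the rest frame of $p_0$, and let $\sigma^2(\mathbf e)$ be the variance of $\xi$ along $\mathbf e$ for momentum $p_0$. Choose the triangle in which $p_1$ and $p_2$ have directions $\mathbf e\cos(\beta/2)\pm\mathbf e'\sin(\beta/2)$. In this frame,

$$p_{1,2}-p_0=Q\left(0,\ \tfrac{\sqrt3}{2}\mathbf e\pm\tfrac12\mathbf e'\right)+O(Q^2),\qquad p_1-p_2=Q\,(0,\mathbf e').$$

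Continuity of $\Sigma_p$ then gives

$$\frac{W_{01}W_{02}}{W_{12}}=1-\kappa(\mathbf e,\mathbf e')\,\omega+o(\omega),\qquad \kappa(\mathbf e,\mathbf e')=3\sigma^2(\mathbf e)-\sigma^2(\mathbf e').$$

Since $\chi_p(0)=1$ for all $p$, condition (a) implies that the gradient of $\chi_p(\omega)$ tends to zero with $\omega$, uniformly near $p_0$. Therefore

$$|g_{0i}|\le|\chi_{p_i}-\chi_{p_0}|=o(Q).$$

As $c_{12}\to1$, the last term of Eq. (9) is $o(\omega)$. The factors $f_1$ and $f_2$ cancel in the ratio of measured correlations, leaving

$$\frac{C_{01}C_{02}}{f_0^2\,C_{12}}=N(p_0,\omega)-\kappa(\mathbf e,\mathbf e')\,\omega+o(\omega). \tag{12}$$

By (b), $\chi_{p_0}^2$ also has an expansion of the form (6). Because ${\rm Re}\,(-i\omega)^\gamma=\omega^\gamma\cos(\gamma\pi/2)$ vanishes at $\gamma=1$, the function $N$ is a finite sum of powers $\omega^\gamma$ with $\gamma<1$, plus $o(\omega)$. The coefficients of such an expansion are unique. The term linear in $\omega$ on the left of Eq. (12) thus measures $\kappa$, and

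$$\sigma^2(\mathbf e)=\tfrac18\left[3\kappa(\mathbf e,\mathbf e')+\kappa(\mathbf e',\mathbf e)\right]. \tag{13}$$

This gives the variance of $q\cdot\xi$ for every $q$ orthogonal to $p_0$. Any other four-vector differs from such a $q$ by a multiple of $n(p_0)$, and $n\cdot\xi=0$. Hence all of $\Sigma_{p_0}$ is determined.

From now on, $c_{ij}=C_{ij}/(f_if_jW_{ij})$ is known for every measured pair.

### 4.3 The function N

Equation (10) gives $N$ if $D\ne0$, and Eq. (9) gives it if the phase of $\chi_p$ does not vary with $p$. We show that these two cases suffice.

Call a ball in momentum space *flat* if $g_{ij}=0$ for all pairs in it and all $\omega>0$. Let $V$ be a ball whose closure lies in $A$. By (a), we may restrict $\omega$ to be so small that $Q<Q_{\max}$ and $|\chi_p-1|<1/3$ throughout $V$. Then neither $\chi_p$ nor $c_{ij}$ vanishes in $V$.

*(i) Suppose $V$ is flat.* Then $N(p_0,\omega)=c_{01}c_{02}/c_{12}$ for every triangle in $V$.

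*(ii) Suppose $V$ contains no flat ball.* Take a countable family of balls in $V$ such that every open subset of $V$ contains one of them. Each contains a pair for which $g_{ij}$ is not identically zero in $\omega$. By (c), this function has at most countably many zeros. Let $Z$ be the countable union of these zeros over the family, and fix a small $\omega\notin Z$.

The pairs with $g_{ij}\neq0$ form an open set in $V\times V$, and this set is dense. Indeed, suppose $g_{ij}$ vanished on a product of balls $B\times B'$. All $\chi_p$ with $p\in B$ would then be real multiples of one non-zero number. Thus $g_{ij}$ would vanish on $B\times B$, contrary to $\omega\notin Z$.

Now deform a pyramid in $V$. Changing the angle between $p_1$ and $p_3$ changes their invariant difference strictly monotonically, and Lorentz transformations connect all pairs with the same invariant difference. Small deformations therefore move $(p_1,p_3)$ through a full neighbourhood in $V\times V$.

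It follows that the pyramids with $g_{13}\ne0$ are open and dense among the pyramids in $V$. By symmetry, so are those with $g_{24}\neq0$, and hence those with $D\ne0$. Equation (10) gives $N$ at their apices, and continuity gives it at the apex of every pyramid in $V$.

The data distinguish the two cases, since $D$ is measured and vanishes identically in case (i).

To establish uniqueness, consider two sources with the same $R_2$. By Section 4.2 they have the same $c_{ij}$ on measured pairs. Every ball in $A$ contains a ball $V$ which either is flat for both sources or falls under case (ii) for one of them. To find it, pass to a flat sub-ball for the first source if there is one, and then do the same for the second.

If $V$ is flat for both, Eq. (9) gives the same $N$ for both. Otherwise Eq. (10) does so, because it holds for each source with the same $D$.

For small enough $\omega$, any $p\in V$ is the apex of a triangle and of a pyramid within $V$. The two functions $N(p,\cdot)$ thus agree on an interval, apart from a countable set, and by (c) they agree for all $\omega$. The union of such balls $V$ is dense in $A$, so by continuity they agree throughout $A$.

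For the second version of the theorem, fix any $\omega>0$. Now $g_{ij}$ is analytic on the connected space of all pairs. If it is not identically zero, it is non-zero on a dense open set, and the pyramid argument applies.

If it is identically zero, then $\chi_p=r(p)e^{i\theta}$ with $r$ real and analytic, and $c_{ij}=r_ir_j\cos2\theta$. If $r\equiv0$ or $\cos2\theta=0$, all measured $c_{ij}$ vanish and $N=0$. Otherwise $c_{12}\neq0$ on a dense set of triangles, and Eq. (9) gives $N$. The data again show which case occurs.

### 4.4 The distribution of emission times

By Eq. (3), $N(p,\omega)=\langle\cos\omega(s+s')\rangle$, where $s$ and $s'$ are independent with distribution $h_p$. For $z>0$,

$$\frac2\pi\int_0^\infty{\rm d}\omega\,\frac{z\cos\omega t}{z^2+\omega^2}=e^{-z|t|}.$$

Since $s+s'\ge0$, averaging this identity gives the square of the Laplace transform $L_p(z)=\langle e^{-zs}\rangle$. That transform is positive, so there is no sign ambiguity:

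$$L_p(z)=\left[\frac2\pi\int_0^\infty{\rm d}\omega\,\frac{z\,N(p,\omega)}{z^2+\omega^2}\right]^{1/2}. \tag{14}$$

A probability distribution on $[0,\infty)$ is determined by its Laplace transform [13]. This completes the proof of the theorem. ∎

The last inversion can be made explicit. Define

$$w_k=\frac{(-z)^k}{k!}L_p^{(k)}(z)=\left\langle e^{-zs}\frac{(zs)^k}{k!}\right\rangle,$$

which is a smoothed histogram of $s$ with bin spacing $1/z$. Applying $(-z)^k\partial_z^k/k!$ to the square of Eq. (14) gives

$$\sum_{j=0}^k w_jw_{k-j}=v_k,\qquad v_k=\frac2\pi\int_0^\infty{\rm d}\omega\,N(p,\omega)\,{\rm Re}\,\frac{z^k}{(z-i\omega)^{k+1}} .$$

The bins then follow one at a time:

$$w_0=\sqrt{v_0},\qquad w_k=\frac1{2w_0}\Big(v_k-\sum_{j=1}^{k-1}w_jw_{k-j}\Big). \tag{15}$$

By the real inversion formula for Laplace transforms [13], $\sum_{k\le zs}w_k\to h_p([0,s])$ as $z\to\infty$ at every continuity point $s$.

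### 4.5 Sensitivity to errors

The kernel defining $v_k$ is bounded in modulus by $z/(z^2+\omega^2)$. A uniform error $\epsilon$ in $N$ therefore changes each $v_k$ by at most $\epsilon$. Cutting the integral at $\Omega$ changes it by at most $(2z/\pi\Omega)\sup_{\omega>\Omega}|N|$.

The recursion (15) can amplify these errors as the binning is refined. We also claim no stability for the analytic continuation from small $Q$. In practice, Eqs. (9) and (10) should be used over the widest available range of $Q$.

The small denominator $D$ can be avoided within the BEC peak. Suppose that all neighbours of $p_0$ are measured and that the $c_{ij}$ below are positive. Consider *tetrahedra*, consisting of $p_0$ and three mutual neighbours $p_1,p_2,p_3$ on its sphere.

Of the three numbers $g_{01},g_{02},g_{03}$, two have a non-negative product. Equation (9) therefore gives

$$N(p_0,\omega)\le\min_{\rm tetrahedra}\ \max_{1\le i<j\le3}\ \frac{c_{0i}c_{0j}}{c_{ij}} . \tag{16}$$

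Equality holds if some triangle at $p_0$ has $g_{01},g_{02}\ge0$ and some triangle has $g_{01},g_{02}\le0$. This is so, for example, when the phase of $\chi_p$ is constant or varies linearly across the sphere and its centre.

To prove equality, complete the two triangles to tetrahedra and rotate one continuously into the other. The median of $g_{01},g_{02},g_{03}$ passes through zero. At that point two of the products $g_{0i}g_{0j}$ vanish and the third is non-positive, so the maximum equals $N$.

Relative errors of at most $\epsilon$ in the $c_{ij}$ change the right side of Eq. (16) by a relative amount of at most $3\epsilon+O(\epsilon^2)$.

## 5 The emission function of two-jet events

For two-jet events we assume boost invariance and azimuthal symmetry about the jet axis. Then $s=\tau/m_{\rm t}$, and $h_p$ corresponds to a proper-time distribution $H(\tau|m_{\rm t})$, which need not be the same for all $m_{\rm t}$.

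For a pion of rapidity $y$, take $n=(\cosh y,0,0,\sinh y)$. For simplicity, let $\xi$ have constant width $\sigma_{\rm L}$ along $(\sinh y,0,0,\cosh y)$ and $\sigma_{\rm t}$ in each transverse direction. The longitudinal component of $q$ has magnitude $m_{{\rm t}2}|\sinh\Delta y|$ in the frame of the first pion, and $m_{{\rm t}1}|\sinh\Delta y|$ in that of the second. Hence

$$W_{12}=\exp\left[-\tfrac12\sigma_{\rm L}^2\,(m_{{\rm t}1}^2+m_{{\rm t}2}^2)\sinh^2\Delta y-\sigma_{\rm t}^2\,|\mathbf p_{{\rm t}1}-\mathbf p_{{\rm t}2}|^2\right]. \tag{17}$$

With the Lévy choice (7), Eq. (5) becomes

$$R_2=1+f_1f_2\,W_{12}\,e^{-X}\cos\left[\frac{\tau_0Q^2}{2}\Big(\frac1{m_{{\rm t}1}}+\frac1{m_{{\rm t}2}}\Big)+X\tan\frac{\alpha\pi}{2}\right], \tag{18}$$

where $X=\frac12(\Delta\tau Q^2/2)^\alpha\,(m_{{\rm t}1}^{-\alpha}+m_{{\rm t}2}^{-\alpha})$. For $W_{12}=1$ this reduces to the form of [3,4].

For general $H$, pions of equal $m_{\rm t}$ have the same $\chi_p$, so that $N=(R_2-1)/(f^2W)$ directly. Three consequences follow.

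*Elongation.* Compare two such pairs at the same $m_{\rm t}$ and the same $Q\le2p_{\rm t}$, one differing only in rapidity and the other only in azimuth. For the first, $m_{\rm t}^2\sinh^2\Delta y=Q^2(1+Q^2/4m_{\rm t}^2)$. Therefore

$$(R_2-1)_{\rm long}=(R_2-1)_{\rm side}\,\exp\left[-(\sigma_{\rm L}^2-\sigma_{\rm t}^2)\,Q^2-\frac{\sigma_{\rm L}^2Q^4}{4m_{\rm t}^2}\right], \tag{19}$$

whatever $H$ and $f$ are. For $\sigma_{\rm L}>\sigma_{\rm t}$ the peak is narrower along the jet axis, which is an elongation. Yet $R_2$ crosses unity at the same $Q$ in both directions. In the ad hoc modification of [7] the crossing moves with direction, so the two descriptions can be distinguished experimentally.

*The dip.* Suppose $H$ is square integrable, as every bounded probability density is. Then $\chi_p^2$ is integrable, and its inverse Fourier transform, the density of $s+s'$, is continuous. This density vanishes for negative argument, and hence also at zero. At fixed $m_{{\rm t}1}=m_{{\rm t}2}$ we obtain the sum rule

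$$\int_0^\infty{\rm d}Q^2\ \frac{R_2-1}{W}=0 . \tag{20}$$

The integrand is positive near $Q=0$, so $R_2$ must fall below unity somewhere. Within the model, the existence of a dip follows from one-sidedness and does not depend on the Lévy shape.

*The time distribution.* With $\nu=Q^2/2m_{\rm t}$, Eq. (14) reads

$$\left[\int_0^\infty{\rm d}\tau\,H(\tau|m_{\rm t})\,e^{-\tau/\tau_c}\right]^2=\frac2\pi\int_0^\infty\frac{\tau_c\,{\rm d}\nu}{1+\nu^2\tau_c^2}\ \frac{R_2-1}{f^2W} \tag{21}$$

for every $\tau_c>0$. Thus $H$ is obtained separately at each $m_{\rm t}$ from integrals of the corrected correlation function, without a fit of its shape. Condition (c) is not needed for this formula.

## 6 The emission function of three-jet events

For three or more jets there is no axis defining $a$ and $\tau$, but Section 4 uses neither. For each configuration of the jets it yields $f$, $\Sigma_p$ and $h_p$. If the source does have the form $s=a(p)\tau$ with a common $H$, the reconstructed $h_p$ are rescalings of one another. They then determine $a(p)$, up to a constant factor that can be absorbed in $\tau$.

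The emission function in configuration space is

$$S_{\rm x}(x)=\int\frac{{\rm d}^3p}{E}\,f(p)\,\rho_1(p)\int_0^\infty h_p({\rm d}s)\,\delta_{\Sigma_p}(x-sp), \tag{22}$$

where the momentum integral runs over the measured region. Every quantity on the right is now known.

If the width is negligible and $h_p$ has a density, the substitution $x=sp$ has Jacobian ${\rm d}^4x=m^2s^3\,{\rm d}s\,{\rm d}^3p/E$. Inside the forward light cone this gives

$$S_{\rm x}(x)=\frac{f(p)\,\rho_1(p)\,h_p(s)}{m^2s^3},\qquad s=\frac{\sqrt{x^2}}{m},\quad p=\frac xs . \tag{23}$$

Some structural assumption such as Eq. (2) is unavoidable. For a constant antisymmetric tensor $\Lambda$, the shift $x\to x+\Lambda p$ changes $q\cdot(x_1-x_2)$ by $q\cdot\Lambda q=0$, and so leaves $R_2$ unchanged.

Equation (2) can nevertheless be tested, since all pyramids with the same apex and the same $Q$ must give the same $N$ in Eq. (10). We have not analysed data. Whether existing samples are large enough for such multidimensional binning, and whether Eq. (18) describes the measured elongation quantitatively, remain to be determined.

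In summary, within the generalized τ-model the intercept of $R_2$ gives the correlation strength, and triangles of momenta at small $Q$ give the width. Triangles and pyramids at fixed $Q$, followed by Eq. (14), give the distribution of emission times. With the single-pion spectrum, these determine the space-time evolution of pion production for any number of jets.
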